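\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Failure of the mean field limit for $N$-particle dynamics with Sobolev potential.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the mean field limit can fail for a Hamiltonian particle system whose flow is unique and global for every number of particles, and whose initial data are independent and Maxwellian. In dimension $d\geq18$, this happens for a generic potential of $W^{2,q}(\T^d)$ whenever $q<2d/(d+3)$. Along a subsequence, and with a probability bounded from below, a single pair of particles heats the whole gas. The exponent is optimal, since Duerinckx and Jabin proved the limit for short times when $q=2d/(d+3)$. We also deduce that the stability of trajectories of the DiPerna-Lions theory is not uniform in the number of particles.
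\end{abstract}

\section{Introduction}

We consider $N$ particles in the torus $\T^d=\R^d/\Z^d$, interacting through an even potential $\phi$:
\begin{equation}\label{npart}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j\neq i}K(X_i-X_j),\qquad K=-\nabla\phi .
\end{equation}
If they are independent at time $0$, their empirical measure is expected to converge to the solution of the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+\Big(K\star_x\int f\,dv\Big)\cdot\nabla_vf=0 .
\end{equation}
For a Lipschitz force, one Gronwall estimate gives both the well posedness of \eqref{npart} and this convergence \cite{BH,Do}.

Well posedness at fixed $N$ needs much less. By the theory of DiPerna and Lions \cite{DL}, $K\in W^{1,1}$ is enough to define a unique flow, and Crippa and De Lellis \cite{CD} gave a quantitative stability estimate when $K\in W^{1,q}$, $q>1$. Barr\'e, Hauray and Jabin \cite{BHJ} looked for a version of that estimate which is uniform in $N$. They obtained one under the Gibbs measure, for potentials bounded from below whose force has a singularity $|x|^{-\alpha}$ with $\alpha<d-1$. They explained that the same estimate for product measures would lead to the mean field limit, and that they lacked a bound on the marginals at positive times.

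The limit has since been proved for $\alpha<1$ \cite{HJ}, for bounded forces \cite{JW}, for square integrable forces \cite{BDJ}, and for the Coulomb force in dimension $2$ \cite{DJ1}. He and Lin \cite{HL1,HL2} recently treated the Coulomb and Newton forces in dimension $3$ for short times. Other results use a cut-off \cite{LP}, monokinetic data \cite{Se} or a vanishing noise \cite{NN}. In the Sobolev scale, the best result we know is due to Duerinckx and Jabin \cite[Theorem 1.1 and Corollary 1.2]{DJ2}. Assume that $d\geq6$ and
\begin{equation}\label{DJ}
K\in W^{1,\frac{2d}{d+3}}(\T^d).
\end{equation}
Then, for a class of smooth positive data which contains the Maxwellians, the marginals converge in total variation to tensor powers of $f$ on a short time interval. For a power law, \eqref{DJ} means $\alpha<(d+1)/2$.

This leaves open the range $1\leq q<2d/(d+3)$. In this range \eqref{npart} has a unique flow, the force is integrable, and one would not expect close encounters to matter for a typical particle. We prove that in large dimension the limit is nevertheless false throughout this range.

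\medskip

We first specify the dynamics. When $K\in W^{1,1}$, the vector field in \eqref{npart} is divergence free and belongs to $W^{1,1}_{loc}$. By \cite{ACF} it has a unique maximal regular flow. This provides, for almost every initial datum, a solution $Z(t)=(X_i(t),V_i(t))_i$ on an interval $[0,T_{max})$, which is unbounded if $T_{max}<\infty$. Moreover the image by $Z(t)$ of the Lebesgue measure on $\{T_{max}>t\}$ is at most the Lebesgue measure.

The initial datum $Z_0=(x_i,v_i)_i$ will always have law $\prod_iM(v_i)\,dx_i\,dv_i$, where $M$ is the standard Gaussian on $\R^d$. The corresponding solution of \eqref{vlasov} is $f=M$ at all times, for every $\phi$. We set
\[
g_N(t)=\frac1N\sum_i\delta_{V_i(t)},
\]
and we denote by $D$ the bounded Lipschitz distance between probabilities on $\R^d$. Let $\widetilde M$ be the law of $v+(\sin\vartheta)\,e_1$, where $v$ has law $M$ and $\vartheta$ is an independent uniform angle. Its variance is larger than that of $M$.

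We measure stability as in \cite{BHJ}. Let $Z_0^\delta$ be obtained by shifting the positions $x_i$ by independent vectors, uniform in the ball of radius $\delta_N=N^{-1/d}$. It has the same law as $Z_0$. Denoting by $Z^\delta(t)$ its trajectory, we put
\[
Q_N(t)=\E\ln\Big(1+\frac{\|Z(t)-Z^\delta(t)\|_1}{\delta_N}\Big),\qquad
\|Z\|_1=\frac1{2N}\sum_i(|X_i|+|V_i|),
\]
so that $Q_N(0)\leq\ln2$. Our main result allows any number of weak derivatives.

\begin{theorem}\label{main}
Let $\ell\geq2$ be an integer, and assume that
\[
d\geq4\ell+10,\qquad 1\leq q<q_\ell:=\frac{2d}{d+2\ell-1}.
\]
There exist $c>0$ and a residual subset $\mathcal G$ of the even functions of $W^{\ell,q}(\T^d)$ such that every $\phi\in\mathcal G$ has the following properties.
\begin{itemize}
\item[(i)] For every $N$, almost every trajectory of \eqref{npart} is global.
\item[(ii)] For every $t>0$, there are sequences $N_j\to\infty$ and $\eta_j\to0$ such that
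\[
\PP\big(D(g_{N_j}(t),M)<\eta_j\big)\geq\frac12,\qquad
\PP\big(D(g_{N_j}(t),\widetilde M)<\eta_j\big)\geq c .
\]
\item[(iii)] Along the same sequence, $Q_{N_j}(t)\geq c\ln N_j$.
\end{itemize}
There are also potentials in $W^{\ell,q}$ which satisfy (i)--(iii) and are $C^\infty$ outside two flat subtori of codimension at least $5$.
\end{theorem}

The potential does not depend on $N$. If $\phi\in W^{\ell,q_\ell}$, then \eqref{DJ} holds by Sobolev embedding. Hence $q_\ell$ is the exact threshold for the mean field limit in these dimensions. In particular, the exponent in \eqref{DJ} cannot be lowered when $d\geq18$. (The coupling in \cite{DJ2} is $1/(N-1)$, which changes nothing in our proof.)

The theorem also shows that, in the Sobolev class, the bound on the marginals asked for in \cite{BHJ} is false.

\begin{cor}\label{cor}
Let $\phi\in\mathcal G$ and $t>0$. For some bounded Lipschitz function $\varphi$, the covariance of $\varphi(V_1(t))$ and $\varphi(V_2(t))$ does not tend to $0$. Moreover the density of $(X_1(s),X_2(s))$ is not bounded uniformly in $N$ and $s\leq t$.
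\end{cor}

The result has clear limits. The dimension is large, and the potentials are not power laws. They contain deeper and deeper wells, so they do not satisfy the assumptions of \cite{BHJ}. The theorem says nothing about the Coulomb force in dimension $3$, for which the limit on arbitrary time intervals is still open to our knowledge.

\medskip
{\bf The mechanism.} During a time of order $1$, the closest encounter in the system takes place at distance $r\sim N^{-2/(d-1)}$. A well of depth $N$ and width $r$ can capture the pair concerned. Its $W^{\ell,q}$ norm is of order $Nr^{d/q-\ell}$, which is small exactly when $q<q_\ell$.

The captured pair is led into a very deep and thin channel, which costs almost nothing in norm. Its position along the channel serves as a clock, and this allows us to control one remaining degree of freedom with an arbitrary time dependent potential. We choose the control so that the pair behaves like a very light particle in thermal equilibrium. Such a particle spends nearly all its time in small wells attached to the other particles, however small their volume. It can therefore give each of them an impulse of order $1$.

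Several ingredients have classical origins. The variables used for the capture are those of McGehee \cite{MG}. Stiff potentials as constraints go back to \cite{RU}, the emulation of other dynamics by a potential well is studied in \cite{Tao}, and the generation of Hamiltonian maps by shears in \cite{BT}. The fact that a logarithmic Hamiltonian produces Gibbs weights underlies the thermostats of \cite{No,CZTH}.

\section{Some auxiliary dynamics}

From now on $m=2\ell+1$ and $n=d-m-3$. The assumptions of Theorem \ref{main} give
\begin{equation}\label{dims}
q<2,\qquad m\geq5,\qquad m>\ell q,\qquad n\geq10,\qquad n-1>\frac{d-1}2 .
\end{equation}
We split the coordinates as $x=(x^1,x^2,x^3,x',x'')$, with $x'$ of dimension $m$ and $x''$ of dimension $n$. Thus $e_d$ belongs to the last block. On a torus, $|\cdot|$ and $|\cdot|_\infty$ denote distances to $0$.

We fix a unit vector $\nu$ in the block $\R^m$, with rationally independent components. We also fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Finally $\gamma(z)$ is a smooth radial function, supported in $|z|<1$ and equal to $1-2|z|^2$ for $|z|\leq1/2$.

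\subsection{Capture of a particle}

For $y\in\R^d$, write $y=\sigma\nu+u$ with $u\perp\nu$, and $u=se_d+z$ with $z\perp e_d$. Define
\[
P(u)=-\tfrac12s^{-3}\gamma(z/s)\,{\bf 1}_{s>0},\qquad \Psi(y)=\chi(\sigma)\chi(s)P(u).
\]
These functions are smooth for $u\neq0$, and $P$ is homogeneous of degree $-3$.

\begin{lemma}\label{capture}
There is $\eps_0\in(0,1/10)$ with the following property. Assume that
\[
\ddot y=-\nabla\Psi(y)+g(t),\qquad |y(0)-3e_d|,\ |\dot y(0)+e_d|,\ \|g\|_\infty\leq2\eps_0 .
\]
Then $u$ reaches $0$ at a time $\tau\leq4$. Before $\tau$ one has $|y|\leq4$ and $|\sigma|,|\dot\sigma|\leq1/2$, and
\begin{equation}\label{tip}
u/s\to e_d,\qquad s^{3/2}\dot u\to-e_d\qquad\text{as }t\uparrow\tau .
\end{equation}
The time $\tau$ is a uniformly continuous function of the initial data and of $g\in L^\infty$.
\end{lemma}

{\bf Proof of Lemma \ref{capture}.}
Where $0<s\leq1$, $|\sigma|\leq1$ and $|z|\leq s/2$, we have $\Psi=-\frac12s^{-3}+s^{-5}|z|^2$. Set $z_1=z/s$, $z_2=s^{3/2}\dot z$ and $\beta=-s^{3/2}\dot s$. With the new time derivative $\partial=s^{5/2}d/dt$, the equations become
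\begin{align*}
\partial s&=-\beta s,&\partial\beta&=\tfrac32(1-\beta^2)-5|z_1|^2+O(s^4),\\
\partial z_1&=\beta z_1+z_2,&\partial z_2&=-2z_1-\tfrac32\beta z_2+O(s^4),
\end{align*}
uniformly for $|g|\leq1$. At the point $(s,\beta,z_1,z_2)=(0,1,0,0)$, the eigenvalues of the linear part are $-1$, $-3$, and those of a $2\times2$ matrix of trace $-1/2$ and determinant $1/2$. They all have negative real part.

A quadratic Lyapunov function therefore gives a small invariant neighborhood of this point, in which all solutions converge to it exponentially, uniformly in $g$. This implies \eqref{tip}. In that neighborhood $\dot s\leq-\frac12s^{-3/2}$, so the time left before $u=0$ is at most $s^{5/2}$.

For $g=0$ and the data $(3e_d,-e_d)$, the solution stays on the axis and $\dot s^2=1+\chi(s)s^{-3}$. It enters the neighborhood before time $3$. By continuous dependence, so do all the solutions considered if $\eps_0$ is small. The bounds on $\sigma$ follow from $\ddot\sigma=g\cdot\nu$. Finally, the time at which a small level $s=s_1$ is crossed is uniformly continuous in the data and in $g$, and it differs from $\tau$ by at most $s_1^{5/2}$.\cqfd

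We shall replace the tip of this funnel by a bend leading into a straight channel. Let $e$ be a unit vector in the span of $e_1,e_2,e_3$. For $u\perp\nu$, set
\[
b=u\cdot e,\qquad G(u)=-\tfrac12\gamma(u-be)\,{\bf 1}_{b>0}.
\]

\begin{lemma}\label{bend}
There is a smooth function $H$ on $\nu^\perp$, equal to $P+G$ for $|u|\geq10$, such that $\ddot u=-\nabla H(u)$ has a solution of zero energy which comes in along the half-line $\R_+e_d$ and leaves along $\R_+e$. Up to a rotation, $H$ does not depend on $e$.
\end{lemma}

{\bf Proof of Lemma \ref{bend}.}
For $|u|>2$ the supports of $P$ and $G$ are disjoint, and each half-line carries a motion of zero energy for $P+G$. Join these two motions inside $\{|u|<5\}$ into a smooth embedded curve $\Gamma(t)$ with $\dot\Gamma\neq0$. The conditions
\[
H(\Gamma)=-\tfrac12|\dot\Gamma|^2,\qquad \nabla H(\Gamma)=-\ddot\Gamma
\]
are compatible, as the derivative of the first is the tangential part of the second. They are satisfied by a function which, near the curve, is affine in the normal variables. Glue this function to $P+G$ with a partition of unity in $\{6<|u|<9\}$. There both functions have the same value and gradient on $\Gamma$, so the conditions are preserved. The last claim holds because $P$ is invariant under rotations of the first three coordinates.\cqfd

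\subsection{A thermostat with one degree of freedom}

Consider the scalar equation
\begin{equation}\label{scalar}
\dot\sigma=p,\qquad\dot p=-\partial_\sigma W(t,\sigma)+g(t).
\end{equation}
We call a continuous map $F:\R^2\to\R^2$ \emph{attainable} if the following holds. Given a compact set, a constant $C$ and $\eta>0$, there are $\tau<\eta$ and $W\in C_c^\infty((0,\tau)\times\R)$ such that, for every $g$ with $|g|\leq C$, the flow of \eqref{scalar} at time $\tau$ is within $\eta$ of $F$ on the compact set. Compositions of attainable maps are attainable.

\begin{lemma}\label{shears}
For every smooth function $h$, the maps $(\sigma,p)\mapsto(\sigma,p+h(\sigma))$ and $(\sigma,p)\mapsto(\sigma+h(p),p)$ are attainable. So is every affine map of determinant $1$.
\end{lemma}

{\bf Proof of Lemma \ref{shears}.}
The first map is obtained from a short pulse of the force $h$, with the potential cut off far away. We call it a kick by $h$.

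For the second, fix a small $\tau$ and perform five operations: a kick by $-\sigma/\tau$, a flight with $W=0$ during the time $\tau$, a kick by $-2\sigma/\tau-h(\sigma/\tau)/\tau$, a second such flight, and a kick by $-\sigma/\tau$. Starting from $(\sigma,p)$, the first flight ends at
\[
\sigma_1=\tau p+O(\tau^2),\qquad p_1=p-\sigma/\tau+O(\tau).
\]
Let $p_2$ be the momentum after the second kick. The second flight ends at
\[
\sigma_2=\sigma_1+\tau p_2+O(\tau^2)=-\sigma-h(p)+O(\tau),
\]
and the final momentum is $p_2-\sigma_2/\tau+O(\tau)=-p+O(\tau)$. For fixed $\tau$ the kicks can be realized as accurately as we wish. So $(\sigma,p)\mapsto-(\sigma+h(p),p)$ is attainable, and it remains to compose with the case $h=0$. Finally, affine shears generate all affine maps of determinant $1$.\cqfd

We now couple $\sigma$ to other variables. Let $\U(\zeta,Y)$ be a smooth function of $\zeta\in\T^m$ and of $Y$ in another torus, and let $\mathsf m$ be a positive diagonal matrix. Consider
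\begin{equation}\label{coupled}
\ddot\sigma=-\nu\cdot\nabla_\zeta\U(\sigma\nu/2,Y)-\partial_\sigma W(t,\sigma),\qquad
\mathsf m\ddot Y=-\nabla_Y\U(\sigma\nu/2,Y).
\end{equation}

\begin{prop}\label{thermo}
Let $\theta(t)$ be a positive step function on $[0,T]$ and let $B>0$. There is a sequence $W_i\in C_c^\infty((0,2T)\times\R)$ along which $Y$ converges in $C^1([0,T])$ to the solution of
\begin{equation}\label{free}
\mathsf m\ddot Y=\theta(t)\,\nabla_Y\ln\int_{\T^m}e^{-\U(\zeta,Y)/\theta(t)}\,d\zeta
\end{equation}
with the same data. The convergence is uniform over initial data with $|\sigma|,|\dot\sigma|\leq1$ and $|\dot Y|\leq B$.
\end{prop}

{\bf Proof of Proposition \ref{thermo}.}
Put $\zeta=\sigma\nu/2$. We first apply the map $(\sigma,p)\mapsto(\sigma/\eps,\eps p+2\eps)$, after which $\eps\leq p\leq3\eps$. We then solve the modified system
\begin{equation}\label{log}
\dot\sigma=\frac{2\theta}{p},\qquad\dot p=-\nu\cdot\nabla_\zeta\U(\zeta,Y),\qquad\mathsf m\ddot Y=-\nabla_Y\U(\zeta,Y).
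\end{equation}
Both $\dot Y$ and $\ddot Y$ are bounded independently of $\eps$. On an interval where $\theta$ is constant, the function $\kappa=\ln(p/\eps)+\U/\theta$ satisfies $\dot\kappa=\nabla_Y\U\cdot\dot Y/\theta$. Hence it is bounded and Lipschitz uniformly in $\eps$. In particular $\eps/C\leq p\leq C\eps$ on $[0,T]$.

Let $\eps\to0$, allowing the data to vary. Along a subsequence, $Y$ converges in $C^1$, $\kappa$ converges uniformly, and the measures $dt\,\delta_{\zeta(t)}$ converge to some $dt\,\pi_t(d\zeta)$. We have $\eps\dot\zeta=\theta e^{-\kappa}e^{\U/\theta}\nu$. Integrating $\eps\frac d{dt}\varphi(t,\zeta(t))$ for a test function $\varphi$ and passing to the limit gives
\[
\iint\theta e^{-\kappa(t)}\,e^{\U(\zeta,Y(t))/\theta}\,\nu\cdot\nabla_\zeta\varphi\;\pi_t(d\zeta)\,dt=0 .
\]
For almost every $t$, the measure $e^{\U/\theta}\pi_t$ is thus invariant under translations along $\nu$. By the choice of $\nu$, it is a multiple of the Lebesgue measure. The limit equation $\mathsf m\ddot Y=-\int\nabla_Y\U\,d\pi_t$ is then \eqref{free}. As the solution of \eqref{free} is unique, the convergence holds for the whole family, uniformly in the data.

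It remains to approximate \eqref{log} for fixed $\eps$. Its vector field is that of \eqref{coupled} with $W=0$, plus $(2\theta/p-p)\,\partial_\sigma$. Cut off the coefficient $2\theta/p-p$ smoothly outside the range of $p$. The flow of the added field then consists of shears $(\sigma,p)\mapsto(\sigma+h(p),p)$. By the Lie-Trotter formula, \eqref{log} is uniformly approximated by the flow with $W=0$, interrupted by finitely many such shears.

By Lemma \ref{shears}, these shears and the initial affine map can be realized with any accuracy in an arbitrarily short total time. During that time $(Y,\dot Y)$ changes arbitrarily little, because $\nabla\U$ is bounded.\cqfd

\section{Some estimates on the initial configurations}

In this section we fix $T,\eta>0$ and an even trigonometric polynomial $\phi_0$. Let $k\geq1$ be an integer such that all frequencies of $\phi_0$ satisfy $|\xi|_\infty<k$. With a small constant $\lambda$ to be chosen, define $r$ and $\eps_N$ by
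\[
N^2\,T\,r^{d-1}=\lambda,\qquad\eps_N=N^{-1/2}(\ln N)^2 .
\]
Then $\eps_N\ll r\ll\delta_N$, and \eqref{dims} gives
\begin{equation}\label{small}
Nr^{n-1}\to0,\qquad N^2\eps_N^{n-1}\to0,\qquad N^2\eps_N^{m-1}r\to0 .
\end{equation}

\subsection{Configurations with no capture or with one capture}

We introduce the free paths $\bar x_j(t)=x_j+tv_j$. For $\tau\in[0,T]$ and $\alpha\in\T$, we also introduce the kicked paths
\[
x_j^{\tau,\alpha}(t)=\bar x_j(t)+(t-\tau)_+\sin\big(2\pi k(\bar x_j^1(\tau)-\alpha)\big)\,e_1 .
\]
Let $\cN$ be the set of initial data such that, for all $t\leq T$ and $j\neq l$:
\begin{itemize}
\item[(a)] $|v_j|\leq\ln N$, and $\big|\frac1N\sum_je^{2\pi i\xi\cdot\bar x_j(t)}\big|\leq N^{-1/2}\ln N$ for $0<|\xi|_\infty\leq k$;
\item[(b)] $|\bar x_j(t)-\bar x_l(t)|_\infty>r(4+|v_j|+|v_l|)$;
\item[(c)] $|\bar x''_j(t)-\bar x''_l(t)\pm re_d|>3\eps_N$;
\item[(d)] the empirical measure of the final velocities is within $\eta/4$ of $M$.
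\end{itemize}

We next describe the data for which the pair $(1,2)$ will be captured. Let $\bar y=\bar x_1-\bar x_2$, and let $t_0$ be the first time at which $|\bar y''|_\infty\leq4r$. We say that the pair \emph{enters} if
\begin{gather*}
T/4\leq t_0\leq T/2,\qquad\bar y(t_0)\in4re_d+\{z\perp e_d:\ |z|\leq\eps_0r\},\\
|v_1|\leq1,\qquad|v_1-v_2+e_d|\leq\eps_0 .
\end{gather*}
In that case we view $\bar y(t_0)$ as a small vector of $\R^d$, and set
\[
\bar X(t)=\bar x_2(t_0)+\tfrac12\bar y(t_0)+\tfrac12(t-t_0)(v_1+v_2).
\]
Let $\tau_0$ be the time given by Lemma \ref{capture} for $g=0$ and the data $(\bar y(t_0)/r-e_d,\,v_1-v_2)$. Put $\bar\tau=t_0+r\tau_0$ and $\bar\alpha=\bar X^1(\bar\tau)$. All these quantities depend only on particles $1$ and $2$.

Let $\cA_{12}$ be the set where the pair enters and the labels $j,l\geq3$ satisfy the following conditions. First, (a) and (c) hold. Second, (b) and (d) hold for the kicked paths $x_j^{\bar\tau,\bar\alpha}$, with $\widetilde M$ in place of $M$. Third:
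\begin{itemize}
\item[(e)] the Fourier bound in (a) holds for the paths $x_j^{\tau,\alpha}$, for all $\tau$, $\alpha$ and $0<|\xi|_\infty<k$;
\item[(f)] $|\bar x_j''-\bar x_i''|_\infty>20r$ on $[0,t_0]$ for $i=1,2$, and $|\bar x_j''-\bar X''|_\infty>20r$ on $[t_0,T]$;
\item[(g)] on $[t_0,t_0+4r]$ one has $|\bar x_j'-\bar x_l'|>5\eps_N$ for $j\neq l$, and $|\bar x'_j+\bar x'_l-2\bar X'|>5\eps_N$ for all $j,l$.
\end{itemize}
We define $\cA_{ij}$ in the same way, and $\cA=\bigcup_{i<j}\cA_{ij}$.

\begin{lemma}\label{proba}
The sets $\cN$ and $\cA_{ij}$, $i<j$, are pairwise disjoint. There are $\lambda,c_0>0$, depending only on $d$ and $\ell$, such that for $N$ large
\[
\PP(Z_0\in\cN)\geq\frac34,\qquad\PP(Z_0\in\cA,\ Z_0^\delta\in\cN)\geq2c_0 .
\]
\end{lemma}

{\bf Proof of Lemma \ref{proba}.}
When a pair enters, its free paths are at $|\cdot|_\infty$-distance $4r$. This is excluded on $\cN$ by (b). On $\cA_{12}$, it is excluded for every other pair up to time $t_0$ by (b) and (f). The sets are therefore disjoint.

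Given $v=v_1-v_2$, the map $(t_0,\bar y(t_0))\mapsto\bar y(0)$ has Jacobian $|v\cdot e_d|\geq1/2$. For almost every $v$, the segment $\{-tv'':0<t\leq T\}$ contains no lattice point. For such a $v$ and $r$ small, every crossing of the entrance disc is the first visit to $\{|\bar y''|_\infty\leq4r\}$. By Fatou's lemma, the pair enters with probability at least $c_1Tr^{d-1}$ for $N$ large, where $c_1$ depends only on $d$ and $\ell$.

We now fix entering data for particles $1$ and $2$, and bound the conditional probability that each condition fails.

The terms of the sums in (a) are independent and centered. So are those in (e), because the law of a kicked path is invariant under translation by $e_1/k$ and by any vector orthogonal to $e_1$. When all $|v_j|\leq\ln N$, the sums are Lipschitz in $(t,\tau,\alpha)$ with constant $O(\ln N)$. Hoeffding's inequality on a grid of mesh $1/N$ shows that (a) and (e) fail with probability $o(1)$. The same holds for (d), as the kicked velocities are independent with law $\widetilde M$.

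A point which is uniform in $\T^p$, and moves at velocity $v$ during a time $t$, comes within $R$ of a given point with probability at most $C(R^p+t|v|R^{p-1})$. By \eqref{small}, conditions (c), (f) and (g) thus fail with probability $o(1)$.

For (b), note that a kicked path has two straight pieces. At the start of each, the position and velocity have a joint density bounded by $Ce^{-|v|^2/4}$, with $C$ depending only on $d$. So (b) fails with probability at most
\[
C_dN^2(r^d+Tr^{d-1})=C_d\lambda+o(1).
\]

The same estimates give $\PP(Z_0\notin\cN)\leq C_d\lambda+o(1)$. They also bound the conditional probability that $Z_0^\delta\notin\cN$ by $C_d\lambda+o(1)$. Indeed, the only new term comes from the shifted pair $(1,2)$, and it is $O((r/\delta_N)^{n-1})$.

Choose $\lambda=1/(10C_d)$. Then $\PP(Z_0\in\cA_{12},\,Z_0^\delta\in\cN)\geq\frac12c_1Tr^{d-1}$ for $N$ large, and we sum over the pairs.\cqfd

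\subsection{Reference trajectories}

We now define the motion that the true system will approximate. On $\cN$, it is the solution of \eqref{npart} with potential $\phi_0$. On $\cA_{12}$, and similarly on $\cA_{ij}$, it has three stages.

\emph{Capture.} All particles interact through $\phi_0$. From time $t_0$ on, we write $X_{1,2}=X\pm y/2$, with $y\in\R^d$ small at time $t_0$, and we add the term $\frac12\Psi(y/r-e_d)$ to the potential energy. This stage ends at the time $t_*$ when $y/r-e_d$ reaches $\{u=0\}$. We set $Y=(X,X_3,\dots,X_N)$ and $\mathsf m={\rm diag}(2,1,\dots,1)$.

\emph{Impulse.} At time $t_*$, the momentum $\mathsf m\dot Y$ jumps by
\begin{equation}\label{impulse}
N\,\nabla_Y\ln\sum_{j\geq3}A(X_j^1-X^1),\qquad\text{where }A(x)=1-\frac{\cos2\pi kx}{2\pi k}.
\end{equation}

\emph{Averaged motion.} For $\zeta\in\T^m$, let $\U_0(\zeta,Y)$ be the energy $\frac1N\sum_{i<j}\phi_0(X_i-X_j)$ evaluated at
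\begin{equation}\label{members}
X_{1,2}=X\pm(0,\vartheta_2,\vartheta_3,\zeta,\tfrac r2e_d)
\end{equation}
and averaged over $(\vartheta_2,\vartheta_3)\in\T^2$. After $t_*$ we solve $\mathsf m\ddot Y=-\nabla_Y\int\U_0\,d\zeta$.

\begin{lemma}\label{reference}
For $N$ large, the reference trajectory is well defined on $\cA_{12}$, with $t_0\leq t_*\leq t_0+4r$. For labels $j,l\geq3$, it has the following properties.
\begin{enumerate}
\item For $j\neq l$ and $t\leq T$, one has $|X_j-X_l|_\infty>3r$ and $X_j''-X_l''\neq\pm re_d$.
\item One has $|X_1''-X_2''|_\infty>3r$ on $[0,t_0]$. Moreover $|X''_j-X''_i|_\infty>10r$ on $[0,t_*]$ for $i=1,2$, and $|X_j''-X''|_\infty>10r$ on $[t_*,T]$.
\item At time $t_*$, the $2(N-2)$ points $\pm(X_j'-X')$ are distinct.
\item On $[3T/4,T]$, the empirical measure of the $V_j$ is within $\eta/2$ of $\widetilde M$.
\end{enumerate}
On $\cN$, properties 1 and 4 hold for all labels, with $M$ in place of $\widetilde M$.
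\end{lemma}

{\bf Proof of Lemma \ref{reference}.}
Constants may here depend on $\phi_0$, $k$ and $T$. We compare $X_j$ with the free path up to $t_*$, and afterwards with the kicked path of parameters $(t_*,X^1(t_*))$. Let $\Delta(t)$ be the largest error in position and velocity among the labels $j\geq3$. By (a) and (e),
\[
\sup_x\Big|\frac1N\sum_{j\geq3}\nabla\phi_0(x-X_j(t))\Big|\leq C\big(N^{-1/2}\ln N+\Delta(t)\big).
\]
The pair adds $O(1/N)$ to this field. Moreover $A'(x)=\sin2\pi kx$, and by (a) the sum in \eqref{impulse} equals $N\big(1+O(N^{-1/2}\ln N+\Delta)\big)$. Gronwall's lemma thus gives $\Delta\leq CN^{-1/2}\ln N\leq\eps_N$.

The bound on the field gives the same accuracy for particles $1$ and $2$ up to $t_0$, and for $X-\bar X$ up to $t_*$. For the components $X'$ and $X''$, which are not affected by \eqref{impulse}, it holds up to $T$.

In the variables $y/r-e_d$ and $(t-t_0)/r$, the relative motion has the form of Lemma \ref{capture}, with $g=O(r)$. Its data differ by $O(\eps_N/r)$ from those defining $\tau_0$. Hence $t_*$ exists, and
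\[
t_*=\bar\tau+o(r),\qquad X^1(t_*)=\bar\alpha+o(r),
\]
uniformly on $\cA_{12}$. It follows that $|X_j-x_j^{\bar\tau,\bar\alpha}|\leq o(r)(1+|v_j|)$ on $[0,T]$, and that the same bound holds for the velocities on $[3T/4,T]$.

Property 1 now follows from (b) and (c). Property 2 follows from (f), the definition of $t_0$, and the bound $|y|\leq5r$ on $[t_0,t_*]$. Properties 3 and 4 follow from (g) and (d). On $\cN$, only the Gronwall estimate is needed.\cqfd

\section{Proof of Theorem \ref{main}}

Let $E_M$ be the set of initial data for which the trajectory exists on $[0,T]$ and $\sup_{3T/4\leq t\leq T}D(g_N(t),M)<\eta$. Define $E_{\widetilde M}$ in the same way, and put $\Sigma=\{x'=0\}\cup\{x''=0\}$. The main step concerns one value of $N$ and a smooth potential.

\begin{prop}\label{step}
Let $\phi_0$ be an even trigonometric polynomial and $T,\eta>0$. For every $N$ large enough, there is an even $\phi\in C^\infty(\T^d)$ such that $\|\phi-\phi_0\|_{W^{\ell,q}}<\eta$, the function $\phi-\phi_0$ is supported within $\eta$ of $\Sigma$, and
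\begin{equation}\label{bad}
\PP(Z_0\in E_M)>\frac12,\qquad\PP(Z_0\in E_{\widetilde M},\ Z_0^\delta\in E_M)>c_0 .
\end{equation}
\end{prop}

We fix $N$ large and take $\phi=\phi_0+\phi_\rho+\psi_w$. The term $\phi_\rho$ consists of wells of radius $\rho$. The term $\psi_w$ contains the funnel and a channel of width $rw$, which carries a control $W$. We choose $\rho$ first, then $W$, and $w$ last.

\subsection{Definition of the potential}

{\bf The wells.} Consider the reference trajectory of a datum in $\cN\cup\cA$. The paths $X_i'-X_j'$, taken on $[0,t_*]$ if one label belongs to the captured pair and on $[0,T]$ otherwise, form a compact null subset of $\T^m$. So almost every $a\in\T^m$ has the following two properties:
\begin{itemize}
\item[-] none of these paths meets $\pm a$;
\item[-] on $\cA_{12}$, and similarly on $\cA_{ij}$, the $4(N-2)$ points
\begin{equation}\label{centers}
\pm(X_j'-X')\pm a,\qquad j\geq3,
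\end{equation}
are distinct at time $t_*$.
\end{itemize}
The second property uses Lemma \ref{reference}(3). The reference trajectories do not depend on $a$. By Fubini's theorem we can therefore fix $a$, with $|a|<\eta/2$, which has both properties for almost every datum. We discard the remaining data.

Let $\omega(x'')$ be smooth and even, equal to $0$ for $|x''|_\infty\leq3r$ and to $1$ for $|x''|_\infty\geq5r$. With $\theta=\ln(1/\rho)$, set
\[
\phi_\rho(x)=-N\theta\,\omega(x'')\,\big((m+1)\theta+\ln A(x^1)\big)\sum_\pm\chi\Big(\frac{|x'\pm a|}\rho\Big).
\]
This function is smooth and even. By \eqref{dims},
\begin{equation}\label{normwell}
\|\phi_\rho\|_{W^{\ell,q}}\leq C_N\,\theta^2\rho^{m/q-\ell}\longrightarrow0\qquad\text{as }\rho\to0 .
\end{equation}

\medskip
{\bf The funnel and the channel.} Let $W\in C_c^\infty((0,2T)\times(-\Lambda,\Lambda))$, where $\Lambda\geq1$ is independent of $w$. For $w$ small, set $h=\lceil w^{-4/5}\rceil$, and let $e$ be the unit vector in the direction of $e_1+he_2+h^2e_3$. For $y\in\R^d$, we now write
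\[
y=re_d+\sigma\nu+u,\qquad u\perp\nu,\qquad s=u\cdot e_d,\qquad b=u\cdot e .
\]
With $H$ from Lemma \ref{bend}, define
\begin{align*}
\Psi_w(y)&=\Theta(y)\,w^{-3}H\Big(\frac u{rw}\Big)+W(w^{3/2}b,\sigma)\,\chi\Big(\frac{2|u-be|}{rw}\Big),\\
\Theta(y)&=\chi(s/r)\,\chi(w^{3/2}b/T)\,\big[\chi(b)\chi(\sigma/r)+(1-\chi(b))\chi(\sigma/\Lambda)\big].
\end{align*}
The function $\Psi_w$ is smooth, and supported in $S=S_1\cup S_2$, where
\begin{align*}
S_1&=\{|\sigma|\leq2r,\ |u-se_d|\leq s\leq2r\}\subset\{|y|_\infty\leq3r\},\\
S_2&=\{|\sigma|\leq2\Lambda,\ {\rm dist}(u,[0,2Tw^{-3/2}]e)\leq20rw\}.
\end{align*}
By homogeneity of $P$, it equals $\Psi(y/r-e_d)$ outside $S_2$, and also wherever $s>10rw$. We set
\[
\psi_w(y)=\frac N2\sum_{J\in\Z^d}\big(\Psi_w(y+J)+\Psi_w(-y+J)\big).
\]

Let us check that the sets $\pm S+J$ are disjoint for $w$ small. Since $0<y\cdot e_d\leq3r$ on $S$, only translates of $S$ need to be considered. Assume that $y$ and $y+J$ lie in $S$, with $J\neq0$. Then $J''=0$, so both points have the same $s$. They are not both in $S_1$, hence $|s|\leq20rw$, and
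\[
J=\sigma_1\nu+b_1e+O(w),\qquad|\sigma_1|\leq4\Lambda,\quad|b_1|\leq2Tw^{-3/2}.
\]
The choice of $\nu$ forces $J'=0$. The integers $J^2-hJ^1$ and $J^3-hJ^2$ are $O(hw)$, so they vanish. Thus $|J|\geq h^2\geq w^{-8/5}$, which contradicts the bound on $b_1$.

We finally estimate the norm. On $S_2$, the derivatives of $\Psi_w$ of order at most $\ell$ are $O(w^{-3-\ell})$, while $|S_2|=O(w^{d-7/2})$. Since $(3+\ell)q<d-7/2$, this part tends to $0$ with $w$. Also $\Psi\in W^{\ell,q}(\R^d)$, because $\int_0^2s^{d-2-(3+\ell)q}\,ds<\infty$. By scaling,
\begin{equation}\label{normfunnel}
\limsup_{w\to0}\|\psi_w\|_{W^{\ell,q}}\leq CNr^{d/q-\ell}=C\sqrt{\lambda/T}\;r^{d/q-d/q_\ell},
\end{equation}
with $C$ independent of $N$, $W$ and $\Lambda$. As $q<q_\ell$, this is less than $\eta/2$ for $N$ large.

\subsection{The limit $w\to0$}

Fix a datum in $\cN$. For $\rho$ and then $w$ small, no relative position along the reference trajectory meets the support of $\phi_\rho$ or of $\psi_w$. This follows from the choice of $a$ and Lemma \ref{reference}(1). The true trajectory is then equal to the reference one.

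Now fix a datum in $\cA_{12}$. For the same reasons, and by Lemma \ref{reference}(2), the two trajectories coincide up to the first time $t_w\geq t_0$ at which $s=11rw$. We have $t_w\to t_*$.

After $t_w$ we study a reduced system, in which $\psi_w$ acts only between particles $1$ and $2$, and $\phi_\rho$ acts only between $\{1,2\}$ and the others. We check in Section \ref{rho} that the omitted terms vanish along its solution. In the reduced system
\[
\ddot y=-\nabla\Psi_w(y)+g(t)
\]
as long as $y\in S$, where $g$ and $\ddot Y$ are bounded independently of $w$ and $\Lambda$. While $\Theta=1$, we have $|\ddot\sigma|\leq\|g\|_\infty+\|\partial_\sigma W\|_\infty$. We fix $\Lambda$ so large that this keeps $|\sigma|<\Lambda$ up to time $T$.

\medskip
{\bf The bend.} In the variables $u/(rw)$ and $(t-t_w)/(rw^{5/2})$, the equation for $u$ is that of Lemma \ref{bend}, with an additional force $O(w^4)$. By \eqref{tip}, the data converge to those of the zero energy solution of that lemma. So after a time $O(w^{5/2})$ we have $b=11rw$ and
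\begin{equation}\label{channel}
\dot b=w^{-3/2}(1+o(1)),\qquad z=o(w),\qquad\dot z=o(w^{-3/2}),
\end{equation}
where now $z=u-be$.

\medskip
{\bf The channel.} As long as $|z|\leq rw/2$ and $\Theta=1$, the equations are
\[
\ddot z=-\frac{2z}{r^2w^5}+O(1),\qquad\ddot b=O(1),\qquad
\ddot\sigma=-\partial_\sigma W(w^{3/2}b,\sigma)+g\cdot\nu .
\]
The quantity $(|\dot z|^2+2r^{-2}w^{-5}|z|^2)^{1/2}$ has a bounded derivative, so \eqref{channel} persists. In particular $w^{3/2}b\to t-t_*$ uniformly.

We have $|\sigma(t_w)|\leq r/2$ by Lemma \ref{capture}, and $b$ reaches $2$ in a time $o(1)$. So $|\sigma|<r$ while $b\leq2$. Since $t-t_*\leq3T/4$, the condition $\Theta=1$ persists as well, and \eqref{channel} holds up to time $T$.

The first component of $be$ is $O(w^{-3/2}h^{-2})=O(w^{1/10})$. On the other hand, for fixed $(\xi_2,\xi_3)\in\Z^2\setminus\{0\}$,
\[
w^{-3/2}\,|(\xi_2e_2+\xi_3e_3)\cdot e|\geq\frac{w^{-3/2}}{2h}\longrightarrow\infty .
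\]
Take $w^{3/2}b$ as time variable and apply the Riemann-Lebesgue lemma. This shows that the second and third components of $y/2$ become equidistributed in $\T^2$ on every time interval.

By Ascoli's theorem and uniqueness for the limit equation, $(\sigma,Y)$ converges in $C^1$ to the solution of \eqref{coupled}, with time counted from $t_*$. Its data are those of the reference trajectory just before the impulse. The potential is $\U=\U_0+\U_1$, where
\[
\U_1(\zeta,Y)=\frac1N\sum_{i=1,2}\ \sum_{j\geq3}\phi_\rho(X_i-X_j)
\]
and $X_1,X_2$ are given by \eqref{members}.

\subsection{The limit $\rho\to0$}\label{rho}

For each $\rho$, we apply Proposition \ref{thermo} with temperature $\theta=\ln(1/\rho)$ on $[0,N/\theta]$, and temperature $1/\rho$ afterwards. The velocities at time $t_*$ are bounded on $\cA$, and $\U$ is the same for every captured pair. So one sequence $W_i$ serves for all data. It remains to pass to the limit in \eqref{free}.

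\medskip
{\bf The first interval.} Take $Y$ in a small fixed neighborhood of $Y(t_*)$. By Lemma \ref{reference}(2), the factor $\omega$ equals $1$ in every term of $\U_1$. Let $c_l(Y)$ be the points \eqref{centers}, let $A_l(Y)$ be the corresponding values $A(X_j^1-X^1)$, and put $L=(m+1)\theta$. Then
\[
-\U_1/\theta=\sum_l(L+\ln A_l)\,\chi(|\zeta-c_l|/\rho),
\]
and for $\rho$ small the terms have disjoint supports. Since $\rho^{m+1}=e^{-L}$,
\begin{multline*}
\rho\int e^{-\U/\theta}d\zeta=\rho\int e^{-\U_0/\theta}d\zeta\\
+\sum_l\int_{|z|<2}\Big(e^{-L(1-\chi(|z|))}A_l^{\chi(|z|)}-e^{-L}\Big)\,e^{-\U_0(c_l+\rho z,Y)/\theta}\,dz .
\end{multline*}
The function $\U_0$ does not depend on $\rho$, and $\theta\to\infty$. By dominated convergence, the right-hand side converges in $C^1$, as a function of $Y$, to
\[
4\,\big|\{z\in\R^m:\chi(|z|)=1\}\big|\,\sum_{j\geq3}A(X_j^1-X^1).
\]
So \eqref{free} reads
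\[
\mathsf m\ddot Y=\theta\Big(\nabla_Y\ln\sum_{j\geq3}A(X_j^1-X^1)+o(1)\Big).
\]
During the time $N/\theta$ the velocities remain bounded, so $Y$ moves by $o(1)$ and stays in the neighborhood. The variation of $\mathsf m\dot Y$ therefore converges to the impulse \eqref{impulse}.

\medskip
{\bf The second interval.} The force is now the average of $-\nabla_Y\U$ with the weight $e^{-\rho\,\U}$. This weight tends uniformly to $1$, because $\U=O(\theta^2)$. Moreover $\int|\nabla_Y\U_1|\,d\zeta=O(\theta^2\rho^{m-1})$ for every $Y$. So the force converges uniformly to $-\nabla_Y\int\U_0\,d\zeta$.

\medskip
{\bf End of the proof of Proposition \ref{step}.} Let successively $w\to0$, $i\to\infty$ and $\rho\to0$, along sequences. We have shown that, in the reduced system, $Y$ converges uniformly to the reference trajectory. The velocities $\dot Y$ converge uniformly on $[3T/4,T]$.

The omitted terms then vanish eventually. Between two labels $j,l\geq3$, this follows from Lemma \ref{reference}(1) and the choice of $a$. For $\psi_w$ between the pair and the others, it follows from Lemma \ref{reference}(2). For $\phi_\rho$ inside the pair, it holds because $\omega(y'')=0$.

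The reduced solution is thus the true one, and by Lemma \ref{reference}(4) the datum eventually belongs to $E_{\widetilde M}$. Similarly, almost every datum of $\cN$ eventually belongs to $E_M$. Fatou's lemma gives
\[
\limsup_{\rho\to0}\ \limsup_{i\to\infty}\ \limsup_{w\to0}\ \Big(\PP(Z_0\in\cA\setminus E_{\widetilde M})+\PP(Z_0\in\cN\setminus E_M)\Big)=0 .
\]
Since $Z_0^\delta$ has the same law as $Z_0$, Lemma \ref{proba} gives \eqref{bad} for suitable parameters. By \eqref{normwell} and \eqref{normfunnel}, we may also require $\|\phi-\phi_0\|_{W^{\ell,q}}<\eta$. Finally $\phi-\phi_0$ is supported in $\{|x'|\leq|a|+2\rho\}\cup\{|x''|_\infty\leq3r\}$.\cqfd

\subsection{Conclusion of the proof}

To obtain one potential for infinitely many $N$, we use a stability property at fixed $N$.

\begin{lemma}\label{open}
Let $\tilde\phi$ be smooth and even, with flow $\tilde Z$, and let $N$, $T$ and $\eps$ be given. Assume that $\phi\in W^{2,1}$ and that $\|\nabla\phi-\nabla\tilde\phi\|_{L^1}$ is small enough. Then, with probability at least $1-\eps$, one has $T_{max}>T$ and $\sup_{t\leq T}|Z(t)-\tilde Z(t)|<\eps$.
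\end{lemma}

{\bf Proof of Lemma \ref{open}.}
We restrict to an event of probability at least $1-\eps/2$ on which the initial velocities are bounded. Let $\tau$ be the minimum of $T$, $T_{max}$ and the first time at which $|Z-\tilde Z|=\eps$. Before $\tau$, the trajectory stays in a compact set which does not depend on $\phi$. Hence $\tau<T_{max}$. Moreover the law of $Z(t)$ on $\{t<\tau\}$ has a density bounded by $1$ and supported in that set. Gronwall's lemma, with the Lipschitz constant of $\nabla\tilde\phi$, gives
\[
\E\sup_{t\leq\tau}|Z-\tilde Z|\leq C\,\E\int_0^\tau\sum_{i\neq j}|\nabla(\phi-\tilde\phi)|(X_i-X_j)\,dt\leq C'\|\nabla\phi-\nabla\tilde\phi\|_{L^1}.
\]
We conclude by Markov's inequality.\cqfd

We work in the Banach space of even functions of $W^{\ell,q}$, in which even trigonometric polynomials are dense. Let $T>0$ be rational and $j,N\geq1$. Consider the following two sets:
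\begin{itemize}
\item[-] the potentials for which $\PP(T_{max}>T)\geq1-1/j$ with $N$ particles;
\item[-] the potentials for which \eqref{bad} holds with $\eta=1/j$, for some number of particles larger than $j$.
\end{itemize}
By Lemma \ref{open}, the first set contains a neighborhood of every smooth potential. The second contains a neighborhood of every potential given by Proposition \ref{step} with $\eta\leq1/j$ and $N$ large, because all the inequalities involved are strict. Both sets thus contain a dense open set. Let $\mathcal G$ be the intersection of all these sets.

Every $\phi\in\mathcal G$ satisfies (i). Given $t>0$, choose a rational $T$ with $3T/4\leq t\leq T$. Then \eqref{bad} gives (ii). On the second event of \eqref{bad},
\[
2\|Z(t)-Z^\delta(t)\|_1\geq D(M,\widetilde M)-2\eta_j .
\]
Hence $Q_{N_j}(t)\geq c_0\,d^{-1}\ln N_j-C$. This gives (iii), after decreasing $c$ and dropping finitely many terms of the sequence.

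For the last statement, we repeat the argument in the Fr\'echet space of even functions in $W^{\ell,q}(\T^d)\cap C^\infty(\T^d\setminus\Sigma)$. Even trigonometric polynomials are dense there too, by mollification. The perturbations of Proposition \ref{step} tend to $0$ in this space as $\eta\to0$, since their supports shrink to $\Sigma$. This ends the proof of Theorem \ref{main}.\cqfd

{\bf Proof of Corollary \ref{cor}.}
Choose $\varphi$ with different integrals against $M$ and $\widetilde M$. By (ii), the variance of $\int\varphi\,dg_{N_j}(t)$ does not tend to $0$. By exchangeability, this variance differs from the covariance in the statement by $O(1/N_j)$.

Assume now that the density of $(X_1(s),X_2(s))$ is bounded by $C$ for all $N$ and all $s\leq t$. Then
\[
\E\,D(g_N(s),g_N(0))\leq\E|V_1(s)-V_1(0)|\leq Cs\,\|K\|_{L^1}.
\]
Since $g_N(0)\to M$ in probability, (ii) gives $c\,D(M,\widetilde M)\leq Cs\,\|K\|_{L^1}$ for every $s\in(0,t]$. This is false for $s$ small.\cqfd

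\end{document}
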